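\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Long time well-posedness of Whitham--Boussinesq systems]{An elementary proof of long time well-posedness for Whitham--Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Paulsen's theorem that the full dispersion Boussinesq system with surface tension is well-posed for times of order $1/\ve$, uniformly in the shallowness parameter. Existence, uniqueness and continuous dependence all follow from one energy estimate for the linearized system. The commutators are bounded by the mean value theorem and Young's convolution inequality, and no Bona--Smith argument is needed. The proof keeps the explicit dependence on the surface tension and lowers the regularity assumption from $s>2$ to $s>\frac32$. It also applies to the two other systems treated by Paulsen.
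\end{abstract}

\maketitle

\section{Introduction}

\subsection{Full dispersion models}
Whitham \cite{Whitham} proposed to model shallow water waves by combining the exact linear dispersion of the water wave equations with a quadratic nonlinearity. The two-way versions of his equation are known as Whitham--Boussinesq systems. They involve the Fourier multipliers with symbols
\[
T_\mu(\xi)=\frac{\tanh(\sqrt\mu|\xi|)}{\sqrt\mu|\xi|},
\qquad
K_\mu(\xi)=(1+\beta\mu\xi^2)\,T_\mu(\xi),
\]
where $\mu\in(0,1)$ measures the shallowness and $\beta>0$ the surface tension. Our main concern is the system
\begin{equation}\label{WB1}
\begin{cases}
\partial_t\zeta+K_\mu\partial_xv+\ve\partial_x(\zeta v)=0,\\
\partial_tv+\partial_x\zeta+\ve v\partial_xv=0,
\end{cases}
\end{equation}
see \cite{Lannes,KLPS}. Here $x\in\R$, $\zeta$ is the surface elevation, $v$ is a velocity, and $\ve\in(0,1)$ is the nonlinearity parameter. We also consider the system of Hur and Pandey \cite{HP},
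\begin{equation}\label{WB2}
\begin{cases}
\partial_t\zeta+\partial_xv+\ve\partial_x(\zeta v)=0,\\
\partial_tv+T_\mu\partial_x\zeta+\ve v\partial_xv=0,
\end{cases}
\end{equation}
and the capillary version of the system of Dinvay, Dutykh and Kalisch \cite{DDK},
\begin{equation}\label{WB3}
\begin{cases}
\partial_t\zeta+\partial_xv+\ve T_\mu\partial_x(\zeta v)=0,\\
\partial_tv+K_\mu\partial_x\zeta+\ve T_\mu(v\partial_xv)=0.
\end{cases}
\end{equation}

\subsection{Full justification}
Systems of this kind are consistent with the water wave equations up to an error of order $\mu\ve$; see Emerald \cite{Emerald1} for gravity waves. To pass from consistency to a comparison of solutions, one needs the solutions of the model to exist for times of order $1/\ve$, with bounds independent of $\ve$ and $\mu$ \cite{Lannes}. This is the question addressed here.

\subsection{Former well-posedness results}
For fixed $\ve$ and $\mu$, Kalisch and Pilod \cite{KP} solved \eqref{WB1} in $H^s\times H^{s+\frac12}$ with $s>\frac52$. Wang \cite{Wang} gave another proof, based on a nonlocal symmetrizer. Paulsen \cite{Paulsen} then obtained well-posedness on the time scale $1/\ve$, uniformly in $\mu$, with $s>2$ for \eqref{WB1} and $s>\frac32$ for \eqref{WB2} and \eqref{WB3}. His proof for \eqref{WB1} estimates solutions and their differences separately. It uses the Kato--Ponce inequalities, the fractional Leibniz rule, and a splitting of $K_\mu$ into three pieces handled by a commutator theorem for symbol classes. It ends with the method of Bona and Smith \cite{BS}.

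Emerald \cite{Emerald2} reached the same time scale for a class of systems with bounded multipliers, which does not contain \eqref{WB1}. More recently, Strichartz estimates have been added to the energy method to obtain longer lifespans when $\ve\ll\mu$. This was done by Pilod, Selberg, Taki and Tesfahun \cite{PSTT} for \eqref{WB2}, and by Kamet and Tesfahun \cite{KT} for \eqref{WB1} with $\beta>\frac13$ and $s>\frac{11}4$. The lifespan in \cite{KT} has order $(\mu^{1/4}/\ve)^{4/3}$, which is less than $1/\ve$ when $\mu\ll\ve$.

\subsection{Main results}
We use the spaces and the surface conditions of \cite{Paulsen}.

\begin{Def}
The spaces $V^\sigma$ and $X^\sigma$ are given by the norms
\begin{align*}
\|(\zeta,v)\|_{V^\sigma}^2&=\|\zeta\|_{H^\sigma}^2+\|v\|_{H^\sigma}^2+\sqrt\mu\,\||D|^{\frac12}v\|_{H^\sigma}^2,\\
\|(\zeta,v)\|_{X^\sigma}^2&=\|(\zeta,v)\|_{V^\sigma}^2+\beta\mu\|\partial_x\zeta\|_{H^\sigma}^2.
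\end{align*}
\end{Def}

\begin{Def}
The \emph{non-cavitation condition} with constant $h_0\in(0,1)$ is
\begin{equation}\label{noncav}
1+\ve\zeta_0\ge h_0\quad\text{on }\R,
\end{equation}
and the \emph{$\beta$-dependent surface condition} is
\begin{equation}\label{betacond}
1+\ve\zeta_0\ge 1-\tfrac\beta2\quad\text{on }\R.
\end{equation}
\end{Def}

For $s>2$, the following is the main theorem of Paulsen \cite[Theorem 1.6]{Paulsen}.

\begin{thm}\label{main}
Let $s>\frac32$, $\beta>0$, $\ve,\mu\in(0,1)$ and $\cN,c_0>0$. Set
\[
(k_1,k_2)=
\begin{cases}
(\beta^{-1},\beta^{-1})&\text{if }0<\beta<\frac13,\\
(\beta^2,\beta)&\text{if }\beta\ge\frac13.
\end{cases}
\]
Suppose that $\|(\zeta_0,v_0)\|_{V^s}\le\cN$ and $\ve k_2\cN\le c_0$. Assume \eqref{noncav} if $\beta\ge\frac13$, and \eqref{betacond} if $\beta<\frac13$. Then there is $C_*$, depending only on $s$, $h_0$ and $c_0$, such that for $T=(C_*k_1\cN)^{-1}$ system \eqref{WB1} has a unique solution
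\[
(\zeta,v)\in C([0,T/\ve];V^s)\cap C^1([0,T/\ve];V^{s-\frac32})
\]
with initial value $(\zeta_0,v_0)$. It obeys
\begin{equation}\label{mainbound}
\sup_{0\le t\le T/\ve}\|(\zeta,v)(t)\|_{V^s}\le C_*k_2\|(\zeta_0,v_0)\|_{V^s}.
\end{equation}
The flow map is defined and continuous from a neighborhood of $(\zeta_0,v_0)$ in $V^s$ to $C([0,T/\ve];V^s)$.
\end{thm}

\begin{remark}
The constant $c_0$ is arbitrary, so $\ve(\zeta_0,v_0)$ need not be small. The factor $k_2$ in \eqref{mainbound} is implicit in the statement in \cite{Paulsen} and explicit in its proof. Our argument gives slightly better powers of $\beta$: for instance, $k_1$ can be replaced by $\beta^{-3/4}$ if $\beta<\frac13$ and by $\beta^{5/4}$ if $\beta\ge\frac13$.
\end{remark}

The same proof yields the companion results \cite[Theorems 1.11 and 1.14]{Paulsen}.

\begin{thm}\label{others}
Let $s>\frac32$, $\ve,\mu\in(0,1)$ and $\cN,c_0>0$. Put $Z=V^s$ for \eqref{WB2}, and $Z=X^s$ for \eqref{WB3}. Suppose that $\|(\zeta_0,v_0)\|_Z\le\cN$, that $\ve\cN\le c_0$, and that \eqref{noncav} holds. Then, for $T=(C_*\cN)^{-1}$, the system has a unique solution in $C([0,T/\ve];Z)$ with this initial value. Its norm is at most $C_*\|(\zeta_0,v_0)\|_Z$, and it depends continuously on the data. Its time derivative is continuous in $V^{s-1}$ for \eqref{WB2}, and in $X^{s-\frac32}$ for \eqref{WB3}. The constant $C_*$ depends only on $s,h_0,c_0$ and, for \eqref{WB3}, on an upper bound for $\beta$.
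\end{thm}

\begin{remark}
The arXiv version of \cite{Paulsen} has $X^{s-1}$ in place of $X^{s-\frac32}$. That index needs correcting: if $\zeta_0=0$ and $v_0\in H^{s+\frac12}\setminus H^{s+1}$, then $\partial_t\zeta(0)=-\partial_xv_0\notin H^s$.
\end{remark}

\subsection{Strategy and outline}
In the variables $U=(\eta,u)=\ve(\zeta,v)$, system \eqref{WB1} is the conservation law
\begin{equation}\label{flux}
\partial_tU+\partial_xF(U)=0,\qquad F(U)=\big(K_\mu u+\eta u,\ \eta+\tfrac12u^2\big).
\end{equation}
We keep Wang's symmetrizer $\operatorname{diag}(1,K_\mu+\eta)$, as Paulsen does. Three observations shorten the rest of the argument.

First, we measure $u$ with the weight $g=(1+\beta\sqrt\mu|\xi|)^{1/2}$. This weight dominates $\sqrt{K_\mu}$, increases with $|\xi|$ and is submultiplicative. As a result, the single inequality \eqref{key} controls all cubic terms containing $K_\mu$. It also bounds $\partial_t\eta$ as a quadratic form. We can therefore propagate the positivity of the operator $K_\mu+\eta$ directly, without the pointwise bound on $\partial_t\eta$ that requires $s>2$.

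Second, we regularize only the operator $\partial_x$ in \eqref{flux}, which leaves the symmetrizer intact. Since $F$ is quadratic, the difference of two solutions solves the system linearized at their mean. Thus one linear estimate serves both for solutions and for differences.

Third, we prove the $V^s$ bound for the weights $\jp\xi^s\min\{1,\jp\xi/N\}$, at no extra cost. The case $N=1$ gives the lifespan. Large $N$ shows that the high frequencies stay uniformly small, and this turns convergence in $V^0$ into convergence in $V^s$.

The last device is a simple form of the frequency weights of Koch and Tzvetkov \cite{KTz} and the frequency envelopes of Tao \cite{Tao}; see also \cite{IT}. The principle that a tame estimate and a weak Lipschitz bound imply continuity of the flow is established in general in \cite{ABITZ}. Working from the linearized system and regularizing by a low-pass filter are both classical; see \cite{Emerald2} and \cite{DM}, respectively, for closely related uses. None of these results is invoked below.

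Section \ref{sec:prelim} contains the symbol and commutator estimates. The linear estimate is proved in Section \ref{sec:apriori}, where it is applied to solutions, and Section \ref{sec:diff} applies it to differences. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Theorem \ref{others} in Section \ref{sec:others}.

\subsection{Notation}
\begin{itemize}
\item We fix $s>\frac32$. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $s$. In particular, they do not depend on $\ve,\mu,\beta$.
\item Functions of $x$ are real valued. We write $\|\cdot\|$ and $(\cdot,\cdot)_2$ for the norm and scalar product of $L^2(\R)$. The latter also denotes the duality between $H^{-\sigma}$ and $H^\sigma$.
\item We put $D=-i\partial_x$ and $\jp\xi=(1+\xi^2)^{1/2}$. An even symbol and its Fourier multiplier are denoted by the same letter, and $[P,f]h=P(fh)-fPh$.
\item We set
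\[
g(\xi)=(1+\beta\sqrt\mu|\xi|)^{\frac12},\qquad \gamma=\beta^{\frac12}+\beta^{-\frac12},\qquad b=\max\{1,\beta^{\frac12}\}.
\]
For $W=(\psi,w)$ we use the norm $|W|_\sigma^2=\|\psi\|_{H^\sigma}^2+\|gw\|_{H^\sigma}^2$, which satisfies
\begin{equation}\label{norms}
b\gamma^{-1}\|W\|_{V^\sigma}\le|W|_\sigma\le b\|W\|_{V^\sigma}.
\end{equation}
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

\subsection{Pointwise estimates}
For an integer $n\ge1$, let $\lambda_n$ be the odd function with
\[
\lambda_n(\xi)=\min\{\xi,(2n-\xi)_+\}\quad\text{for }\xi\ge0,
\]
and let $\lambda_\infty(\xi)=\xi$. Each $\lambda_n$ is $1$-Lipschitz, lies between $0$ and $\xi$, and equals $\xi$ for $|\xi|\le n$. The operator $\Lambda_n=i\lambda_n(D)$ is real and skew-symmetric. It is smoothing for $n<\infty$, while $\Lambda_\infty=\partial_x$.

\begin{lemma}\label{pointwise}
We have
\begin{equation}\label{Kg}
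\gamma^{-1}g^2\le K_\mu\le g^2,\qquad\text{and}\qquad K_\mu\ge1\ \text{ if }\beta\ge\tfrac13.
\end{equation}
If $1\le n\le\infty$, $p=\lambda_nK_\mu$ and $\xi=\xi_1+\xi_2$, then
\begin{equation}\label{key}
|p(\xi)-p(\xi_2)|+|p(\xi_1)|\le4|\xi_1|\,g(\xi)g(\xi_1)g(\xi_2).
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\sqrt\mu|\xi|$. Then $K_\mu=T_\mu+\beta r\tanh r\le1+\beta r=g^2$. Since
\begin{equation}\label{Tlower}
1/T_\mu=r\coth r=r+\frac{2r}{e^{2r}-1}\le1+r,
\end{equation}
we also have
\[
\frac{g^2}{K_\mu}\le\frac{(1+\beta r)(1+r)}{1+\beta r^2}=1+\frac{(1+\beta)r}{1+\beta r^2}\le1+\frac\gamma2\le\gamma.
\]
The function $(1+\frac{r^2}3)\sinh r-r\cosh r$ vanishes at $0$ and has derivative $\frac r3(r\cosh r-\sinh r)\ge0$. Hence $K_\mu\ge1$ for $\beta\ge\frac13$.

As $|\xi|$ grows, $T_\mu$ decreases and $|\xi|T_\mu$ increases, so $-T_\mu\le\xi T_\mu'\le0$. It follows that $|\xi K_\mu'|\le2K_\mu$, and so $|p'|\le3g^2$ almost everywhere. The left side of \eqref{key} is therefore at most
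\[
4|\xi_1|\max\{g(\xi),g(\xi_1),g(\xi_2)\}^2.
\]
Each of these three values of $g$ is at most the product of the other two, because $g(y\pm z)\le g(y)g(z)$. This gives \eqref{key}.
\end{proof}

\subsection{Commutator estimates}
Call an even, positive, locally Lipschitz function $m$ a \emph{weight} if $m(\xi)/\jp\xi$ is nondecreasing in $|\xi|$ and $\jp\xi|m'|\le(s+2)m$. The second condition implies $m(2\xi)\lesssim m(\xi)$. The weights needed for Theorem \ref{main} are
\[
m_N(\xi)=\jp\xi^s\min\{1,\jp\xi/N\},\qquad N\ge1.
\]
We write $\cR_m(f,h)=m(fh)-f\,mh-h\,mf$.

\begin{lemma}\label{commutators}
Let $\Lambda=\Lambda_n$ with $1\le n\le\infty$, let $m$ be a weight, and let $q\in\{1,g,T_\mu^{1/2}\}$. Then
\begin{align}
\|[\Lambda,f]h\|&\lesssim\|f\|_{H^s}\|h\|,\label{C1}\\
|([\Lambda K_\mu,f]h,h)_2|+|((\Lambda K_\mu f)h,h)_2|&\lesssim\|gf\|_{H^s}\|gh\|^2,\label{C2}\\
\|q\Lambda\cR_m(f,h)\|&\lesssim\|f\|_{H^s}\|qmh\|+\|h\|_{H^s}\|qmf\|.\label{C3}
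\end{align}
\end{lemma}

\begin{proof}
By density, we may take $f,h$ in the Schwartz class. Since $s>\frac32$, the inequalities of Young and Cauchy--Schwarz give
\begin{equation}\label{young}
\big\|(\jp\cdot|\hat f|)*|\hat h|\big\|\le\|\jp\cdot\hat f\|_{L^1}\|\hat h\|\lesssim\|f\|_{H^s}\|h\|.
\end{equation}
Let $\xi_1$ and $\xi_2$ be the frequencies of $f$ and $h$, and put $\xi=\xi_1+\xi_2$. The bilinear symbol of $[\Lambda,f]h$ has modulus $|\lambda_n(\xi)-\lambda_n(\xi_2)|\le|\xi_1|$, so \eqref{young} gives \eqref{C1}.

By \eqref{key}, the symbols of $g^{-1}[\Lambda K_\mu,f]h$ and $g^{-1}((\Lambda K_\mu f)h)$ are bounded by $4|\xi_1|g(\xi_1)g(\xi_2)$. Applying \eqref{young} to $gf$ and $gh$, and pairing the result with $gh$, we get \eqref{C2}.

For \eqref{C3}, consider the region $|\xi_1|\le|\xi_2|$, where $|\xi|\le2|\xi_2|$. By the definition of a weight,
\[
m(\xi_1)\le\jp{\xi_1}\frac{m(\xi_2)}{\jp{\xi_2}},\qquad
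|m(\xi)-m(\xi_2)|\lesssim|\xi_1|\frac{m(2\xi_2)}{\jp{2\xi_2}}\lesssim|\xi_1|\frac{m(\xi_2)}{\jp{\xi_2}}.
\]
Since $|\xi|q(\xi)$ is nondecreasing in $|\xi|$, we also have $|\lambda_n(\xi)|q(\xi)\le2|\xi_2|q(2\xi_2)\le4|\xi_2|q(\xi_2)$. Hence
\[
q(\xi)|\lambda_n(\xi)|\,|m(\xi)-m(\xi_1)-m(\xi_2)|\lesssim\jp{\xi_1}\,q(\xi_2)m(\xi_2).
\]
By \eqref{young}, this region contributes the first term in \eqref{C3}. By symmetry, the region $|\xi_2|\le|\xi_1|$ contributes the second.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

We study the systems
\begin{equation}\label{Sn}
\partial_tU+\Lambda_nF(U)=0,\qquad1\le n\le\infty,
\end{equation}
of which \eqref{flux} is the case $n=\infty$. As a set, $V^\sigma=H^\sigma\times H^{\sigma+\frac12}$. Since $H^s$ is an algebra and $K_\mu$ has order one,
\begin{equation}\label{Fmap}
F:V^s\to V^{s-\frac12}\ \text{ is Lipschitz on bounded sets.}
\end{equation}
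Thus a solution of \eqref{Sn} in $C([0,\tau];V^s)$ belongs to $C^1([0,\tau];V^{s-\frac32})$, and in particular to $C^1([0,\tau];V^0)$.

Fix $M>0$ and $\alpha\in(0,1]$. The initial data will lie in the set
\[
\cB=\big\{U_0=(\eta_0,u_0):\ |U_0|_s\le M,\ \ ((K_\mu+\eta_0)h,h)_2\ge\alpha\|gh\|^2\text{ for all }h\in H^{\frac12}\big\}.
\]
With constants $C_0\ge1$ and $\delta>0$, to be chosen in terms of $s$ alone, put
\begin{equation}\label{params}
\kappa=C_0\Big(\frac{1+M}\alpha\Big)^{\frac12},\qquad R=4\kappa M,\qquad T_0=\frac{\delta\alpha}{R(1+R)}.
\end{equation}
The generic constants in this section do not depend on $C_0$ or $\delta$.

\begin{Def}
A solution $U\in C([0,\tau];V^s)$ of \eqref{Sn} is \emph{controlled} if $\tau\le T_0$, $U(0)\in\cB$ and $|U(t)|_s\le R$ on $[0,\tau]$.
\end{Def}

\subsection{Estimates for the linearized system}
For $W=(\psi,w)$ we have
\[
F'(U)W=\big((K_\mu+\eta)w+u\psi,\ \psi+uw\big).
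\]

\begin{prop}\label{linear}
Let $U=(\eta,u)$ be the mean of two controlled solutions on $[0,\tau]$, which may coincide or have different indices. Let $n<\infty$, $W\in C^1([0,\tau];V^0)$, and
\[
\partial_tW+\Lambda_nF'(U)W=G.
\]
If $C_0$ is large enough and $\delta$ is small enough, then
\begin{equation}\label{linest}
\sup_{[0,\tau]}|W|_0\le\kappa|W(0)|_0+\frac{C\delta}R\sup_{[0,\tau]}|G|_0.
\end{equation}
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_n$ and $S=K_\mu+\eta$, and define
\[
E=\|\psi\|^2+(Sw,w)_2.
\]
This is a $C^1$ function of time, since $\psi$ and $\eta$ are $C^1$ in $L^2$, and $w$ is $C^1$ in $H^{1/2}\subset L^4$.

\smallskip\noindent\underline{Coercivity.}
The first component of a controlled solution $(\eta_1,u_1)$ with index $k$ satisfies $\partial_t\eta_1=-\Lambda_kK_\mu u_1-\Lambda_k(\eta_1u_1)$. We use \eqref{C2} for the first term, and $\|\Lambda_k(\eta_1u_1)\|_{L^\infty}\lesssim\|\eta_1u_1\|_{H^s}\lesssim R^2$ for the second. Taking the mean of the two solutions gives
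\begin{equation}\label{etat}
|((\partial_t\eta)h,h)_2|\lesssim R(1+R)\|gh\|^2,\qquad h\in H^{\frac12}.
\end{equation}
Integrating in time for fixed $h$, we find $(S(t)h,h)_2\ge(1-C\delta)\alpha\|gh\|^2$. Hence $E\ge\frac\alpha2|W|_0^2$ on $[0,\tau]$ if $\delta$ is small.

\smallskip\noindent\underline{Control of $E'$.}
We have $E'=2(\partial_t\psi,\psi)_2+2(\partial_tw,Sw)_2+((\partial_t\eta)w,w)_2$. When the equation is inserted, the terms $(\Lambda Sw,\psi)_2$ and $(\Lambda\psi,Sw)_2$ cancel. Skew-symmetry also turns the transport terms $2(\Lambda(u\psi),\psi)_2$ and $2(\Lambda(uw),Sw)_2$ into commutators:
\begin{equation}\label{identity}
\begin{aligned}
E'={}&-([\Lambda,u]\psi,\psi)_2-([\Lambda K_\mu,u]w,w)_2-(\eta[\Lambda,u]w-u[\Lambda,\eta]w,w)_2\\
&+((\partial_t\eta)w,w)_2+2(G_1,\psi)_2+2(G_2,Sw)_2.
\end{aligned}
\end{equation}
These manipulations are legitimate because $\Lambda$ is smoothing. By \eqref{C1}, \eqref{C2}, \eqref{etat} and $K_\mu\le g^2$,
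\[
E'\lesssim(1+R)\big(R|W|_0^2+|G|_0|W|_0\big).
\]

Let $Y=\sup|W|_0$ and $\Gamma=\sup|G|_0$. Since $E(0)\lesssim(1+M)|W(0)|_0^2$ and $\tau\le T_0$, integration yields
\[
\tfrac\alpha2Y^2\le C(1+M)|W(0)|_0^2+C\delta\alpha\big(Y^2+R^{-1}\Gamma Y\big).
\]
For small $\delta$ and large $C_0$ we obtain $Y^2\le\kappa^2|W(0)|_0^2+C\delta R^{-1}\Gamma Y$, which implies \eqref{linest}.
\end{proof}

\subsection{Estimates for solutions}

\begin{prop}\label{apriori}
If $\delta$ is small enough, every controlled solution of \eqref{Sn} with $n<\infty$ satisfies
\begin{equation}\label{tail}
\sup_{[0,\tau]}|m_NU|_0\le2\kappa\,|m_NU(0)|_0\qquad\text{for all }N\ge1.
\end{equation}
In particular, the case $N=1$ gives $\sup_{[0,\tau]}|U|_s\le2\kappa|U(0)|_s\le R/2$.
\end{prop}

\begin{proof}
Let $m=m_N$. Since $n<\infty$, the function $W=mU$ belongs to $C^1([0,\tau];V^0)$. It satisfies
\[
\partial_tW+\Lambda_nF'(U)W=G,\qquad G=-\Lambda_n\big(\cR_m(\eta,u),\tfrac12\cR_m(u,u)\big).
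\]
Estimate \eqref{C3}, with $q=1$ for the first component and $q=g$ for the second, gives $|G|_0\lesssim R|W|_0$. For small $\delta$, the last term in \eqref{linest} is thus at most $\frac12\sup|W|_0$.
\end{proof}

From now on, $C_0$ and $\delta$ are fixed.

\section{Estimates for the difference of two solutions}\label{sec:diff}

\begin{prop}\label{difference}
Let $U_1$ and $U_2$ be controlled solutions on $[0,\tau]$ with indices $n$ and $k$, where $n<\infty$ and $n\le k\le\infty$. Then
\begin{equation}\label{diffest}
\sup_{[0,\tau]}|U_1-U_2|_0\le\kappa|U_1(0)-U_2(0)|_0+Ln^{\frac32-s},
\end{equation}
where $L$ depends only on $s,\beta,\mu$ and $R$.
\end{prop}

\begin{proof}
Since $F$ is quadratic, $W=U_1-U_2$ satisfies
\[
\partial_tW+\Lambda_nF'\Big(\frac{U_1+U_2}2\Big)W=(\Lambda_k-\Lambda_n)F(U_2).
\]
The function $|\lambda_k-\lambda_n|$ is at most $|\xi|$ and vanishes for $|\xi|\le n$. Therefore
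\begin{equation}\label{error}
|(\Lambda_k-\Lambda_n)F(U_2)|_0\le n^{\frac32-s}|F(U_2)|_{s-\frac12}.
\end{equation}
The claim follows from \eqref{Fmap} and Proposition \ref{linear}.
\end{proof}

The constant $L$ disappears as $n\to\infty$, so its dependence on $\beta$ and $\mu$ plays no role.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In Steps 1--4 we solve \eqref{flux} on $[0,T_0]$ for all $U_0\in\cB$. In Step 5 we choose $\alpha$ and $M$.

\medskip\noindent\underline{Step 1:} \textit{The regularized system.}
For $n<\infty$, the map $\Lambda_nF:V^s\to V^s$ is Lipschitz on bounded sets. By the Picard--Lindel\"of theorem, \eqref{Sn} has a solution $U^n$ with $U^n(0)=U_0$, which continues as long as it stays bounded. Initially $|U^n|_s\le M<R$. As long as $t\le T_0$ and $|U^n|_s\le R$, Proposition \ref{apriori} gives $|U^n|_s\le R/2$. By continuity, $U^n$ exists and is controlled on $[0,T_0]$.

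\medskip\noindent\underline{Step 2:} \textit{Existence.}
Since $\jp\xi^s\le N^s+m_N(\xi)$, we have
\begin{equation}\label{split}
|W|_s\le N^s|W|_0+|m_NW|_0.
\end{equation}
Let $\tilde U^k$ be the regularized solution with initial value $\tilde U_0\in\cB$, where $n\le k<\infty$. Combining \eqref{split}, \eqref{diffest} and \eqref{tail}, we get for every $N\ge1$
\begin{equation}\label{master}
\sup_{[0,T_0]}|U^n-\tilde U^k|_s\le N^s\big(\kappa|U_0-\tilde U_0|_0+Ln^{\frac32-s}\big)+2\kappa\big(|m_NU_0|_0+|m_N\tilde U_0|_0\big).
\end{equation}
By dominated convergence, $|m_NU_0|_0\to0$ as $N\to\infty$. Take $\tilde U_0=U_0$, and let first $n\to\infty$ and then $N\to\infty$. This shows that $(U^n)$ is a Cauchy sequence in $C([0,T_0];V^s)$. Its limit $U$ satisfies
\begin{equation}\label{Ubound}
\sup_{[0,T_0]}|U|_s\le2\kappa|U_0|_s\le R/2.
\end{equation}
By \eqref{Fmap} and \eqref{error}, $\Lambda_nF(U^n)\to\partial_xF(U)$ in $C([0,T_0];V^0)$. Hence $U$ solves \eqref{flux}, and it belongs to $C^1([0,T_0];V^{s-\frac32})$.

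\medskip\noindent\underline{Step 3:} \textit{Uniqueness.}
Let $\tilde U\in C([0,\tau];V^s)$, $\tau\le T_0$, be a solution of \eqref{flux} with initial value $U_0$. As long as $|\tilde U|_s\le R$, Proposition \ref{difference} with $k=\infty$ shows that $U^n\to\tilde U$ in $V^0$. Then $\tilde U=U$, and so $|\tilde U|_s\le R/2$. By continuity, $\tilde U=U$ on $[0,\tau]$.

\medskip\noindent\underline{Step 4:} \textit{Continuous dependence.}
Let $\tilde U$ be the solution with initial value $\tilde U_0\in\cB$. Letting $n=k\to\infty$ in \eqref{master}, and using $m_N\le\jp\xi^s$, we obtain
\[
\sup_{[0,T_0]}|U-\tilde U|_s\le\kappa(N^s+2)|U_0-\tilde U_0|_s+4\kappa|m_NU_0|_0.
\]
Let first $\tilde U_0\to U_0$ and then $N\to\infty$. It follows that the flow map is continuous from $\cB$ to $C([0,T_0];V^s)$.

\medskip\noindent\underline{Step 5:} \textit{The size of the lifespan.}
Let $U_0=\ve(\zeta_0,v_0)$ be as in Theorem \ref{main}. If $\beta<\frac13$, set $h_0=\frac12$; in this case \eqref{Kg} gives $K_\mu\ge\gamma^{-1}=\sqrt\beta/(1+\beta)\ge\beta$. If $\beta\ge\frac13$, then $K_\mu\ge1$. In both cases the hypothesis on $\zeta_0$ implies $\eta_0\ge-(1-h_0)\inf K_\mu$. Consequently,
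\[
((K_\mu+\eta_0)h,h)_2\ge h_0(K_\mu h,h)_2\ge h_0\gamma^{-1}\|gh\|^2.
\]
Choose
\[
\alpha=\frac{h_0}{2\gamma},\qquad M=2b\ve\cN.
\]
By \eqref{norms} and the embedding $H^s\subset L^\infty$, the set $\cB$ is a neighborhood of $U_0$ in $V^s$.

In the rest of this step, constants may depend on $s,h_0,c_0$. We have $b=1$ and $\gamma\lesssim\beta^{-1/2}$ if $\beta<\frac13$, while $b\le\gamma\lesssim\beta^{1/2}$ if $\beta\ge\frac13$. Hence
\[
b\gamma^{\frac12}\le\gamma^{\frac32}\lesssim k_2,\qquad b\gamma^{\frac32}\lesssim k_1.
\]
The assumption $\ve k_2\cN\le c_0$ now gives, in turn, $M\lesssim1$, $\kappa\lesssim\gamma^{1/2}$ and $R\lesssim b\gamma^{1/2}\ve\cN\lesssim1$. By \eqref{params},
\[
T_0\gtrsim\frac1{b\gamma^{3/2}\ve\cN}\gtrsim\frac1{k_1\ve\cN}.
\]
Finally, \eqref{norms} and \eqref{Ubound} give $\|U(t)\|_{V^s}\le2\kappa\gamma\|U_0\|_{V^s}\lesssim k_2\|U_0\|_{V^s}$. Thus $(\zeta,v)=U/\ve$ has all the stated properties. \qed

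\section{Proof of Theorem \ref{others}}\label{sec:others}

We use Paulsen's symmetrizers for \eqref{WB2} and \eqref{WB3}. In the variables $U=\ve(\zeta,v)$, each system is the case $n=\infty$ of
\[
\partial_tU+\tilde\Lambda_nF(U)=0,\qquad F(U)=\big(Bu+\eta u,\ A\eta+\tfrac12u^2\big).
\]
With $j=(1+\sqrt\mu|\xi|)^{1/2}$, the operators and the corresponding weights are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{system}&A&B&\tilde\Lambda_n&\tilde m_N\\\hline
\text{\eqref{WB2}}&T_\mu&1&\Lambda_n&jm_N\\
\text{\eqref{WB3}}&1+\beta\mu\xi^2&1/T_\mu&T_\mu\Lambda_n&m_N
\end{array}
\]
Here $jm_N$ is a weight, because $j$ increases with $|\xi|$ and $\jp\xi|j'|\le j/2$. In the case of \eqref{WB3}, constants may now depend on an upper bound for $\beta$. We redefine
\[
|W|_0^2=(A\psi,\psi)_2+(Bw,w)_2,\qquad|W|_s=|\tilde m_1W|_0,\qquad E=|W|_0^2+(\eta w,w)_2.
\]
By \eqref{Tlower} and $\tanh r\le\min\{r,1\}$, we have $1\le j^2T_\mu\le2$. So $|\cdot|_s$ is equivalent to $\|\cdot\|_Z$, with absolute constants. In the definition of $\cB$, we replace both $K_\mu$ and $g^2$ by $B$.

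Identity \eqref{identity} holds with $\Lambda=\tilde\Lambda_n$ and $S=B+\eta$, except that the first two commutators become $[\tilde\Lambda_nA,u]$ and $[\tilde\Lambda_nB,u]$, and $(G_1,\psi)_2$ becomes $(G_1,A\psi)_2$. We check the estimates on which Sections \ref{sec:apriori}--\ref{sec:proof} rest.

\smallskip\noindent\underline{The commutator with $A$.}
Recall that $T_\mu$ decreases and $|\xi|T_\mu$ increases with $|\xi|$. For $|\rho|\le|\xi|$ this gives $0\le|\rho|(T_\mu(\rho)-T_\mu(\xi))\le|\xi-\rho|T_\mu(\xi)$. Hence, for all $\xi$ and $\rho$,
\begin{equation}\label{Tlip}
|(\lambda_nT_\mu)(\xi)-(\lambda_nT_\mu)(\rho)|\le2|\xi-\rho|\min\{T_\mu(\xi),T_\mu(\rho)\}.
\end{equation}
Let $ip$ be the symbol of $\tilde\Lambda_nA$. We claim that
\[
|p(\xi)-p(\rho)|\lesssim|\xi-\rho|A(\xi)^{\frac12}A(\rho)^{\frac12}.
\]
For \eqref{WB2}, this follows from \eqref{Tlip}. For \eqref{WB3}, we have $p=\lambda_nK_\mu$ and $|p'|\le3g^2\le3(1+\beta)^{1/2}A^{1/2}$, where $A\ge1$ increases with $|\xi|$, and the claim follows again. By \eqref{young},
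\[
|([\tilde\Lambda_nA,u]\psi,\psi)_2|\lesssim\|u\|_{H^s}(A\psi,\psi)_2.
\]

\smallskip\noindent\underline{The other terms in $E'$.}
In both cases $\tilde\Lambda_nB=\Lambda_n$, and the symbol of $\tilde\Lambda_n$ is $2$-Lipschitz by \eqref{Tlip}. So \eqref{C1} holds for all the remaining commutators. A controlled solution satisfies
\[
\|\partial_t\eta\|_{L^\infty}\lesssim\|\Lambda_nu+\tilde\Lambda_n(\eta u)\|_{H^{s-1}}\lesssim R(1+R),
\]
and $\eta$ is $C^1$ in $L^\infty$. Since $B\ge1$, this replaces \eqref{etat}, and Proposition \ref{linear} follows.

\smallskip\noindent\underline{The source term.}
Proposition \ref{apriori} requires $|G|_0\lesssim R|mU|_0$, where $m=\tilde m_N$ and $G=-\tilde\Lambda_n(\cR_m(\eta,u),\frac12\cR_m(u,u))$. For \eqref{WB2}, apply \eqref{C3} with $q=T_\mu^{1/2}\le1$ to the first component and with $q=1$ to the second. For \eqref{WB3}, apply it with $q=1$ to both, noting that $A^{1/2}T_\mu=K_\mu A^{-1/2}\le(1+\beta)^{1/2}$ and $B^{1/2}T_\mu\le1$.

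\smallskip\noindent\underline{The regularization error.}
For \eqref{WB2}, the map $F:V^s\to V^s$ is Lipschitz on bounded sets. For \eqref{WB3}, the same holds for $T_\mu F:X^s\to X^{s-\frac12}$, since $X^\sigma=H^{\sigma+1}\times H^{\sigma+\frac12}$ as a set. These facts replace \eqref{Fmap} and give the stated regularity of $\partial_tU$. As in \eqref{error}, they show that $|(\tilde\Lambda_k-\tilde\Lambda_n)F(U)|_0=O(n^{\frac32-s})$, uniformly for $k\ge n$ and $|U|_s\le R$. This proves Proposition \ref{difference}.

\smallskip
Inequality \eqref{split} holds with $\tilde m_N$ in place of $m_N$ and $j(N)N^s$ in place of $N^s$, so Steps 1--4 of Section \ref{sec:proof} apply. Since $B\ge1$, condition \eqref{noncav} gives $((B+\eta_0)h,h)_2\ge h_0(Bh,h)_2$. We take $\alpha=h_0/2$ and $M=2\ve\cN$. As $|\cdot|_s\le\sqrt2\|\cdot\|_Z$, the set $\cB$ is a neighborhood of $U_0$. With constants depending also on $h_0$ and $c_0$, \eqref{params} gives $\kappa\lesssim1$ and $T_0\gtrsim(\ve\cN)^{-1}$, which completes the proof. \qed

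\end{document}
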